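# Quantizations of nilpotent orbits and the codimension two boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the abelianisation of the centraliser of a nilpotent element through the codimension two part of the boundary of its orbit. We also prove, without classification, that an element is reachable exactly when this part is empty, which answers a question of Panyushev. We then determine all one-dimensional representations of the finite W-algebras of the five orbits in $E_7$ and $E_8$ left open by Premet–Topley and Brown–Goodwin. This completes the classification of quantizations of nilpotent orbits, equivalently of multiplicity-free primitive ideals, for all simple Lie algebras.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with adjoint group $G$ and Killing form $\kappa$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple, $\mathbb O=Ge$ and $\Gamma=G^e/(G^e)^\circ$. Put
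$$V=(\mathfrak g^e/[\mathfrak g^e,\mathfrak g^e])^*=\bigoplus_{d\ge0}V(d),\qquad \mathcal E=\operatorname{Spec}U(\mathfrak g,e)^{\rm ab}.$$
Here $V(d)$ consists of the characters supported on the $h$-eigenspace $\mathfrak g^e(d)$, and $U(\mathfrak g,e)$ is the finite W-algebra. The points of $\mathcal E^\Gamma$ classify the graded Hamiltonian quantizations of $\mathbb O$ [L1]. They also classify the multiplicity-free primitive ideals of $U(\mathfrak g)$ with associated variety $\overline{\mathbb O}$ (see [PT]).

### Previous results

The element $e$ is *reachable* if $e\in[\mathfrak g^e,\mathfrak g^e]$. Elashvili and Grélaud [EG] found by classification that this holds exactly when the boundary of $\mathbb O$ has codimension at least 4. Panyushev [Pa] asked for an a priori explanation. He also conjectured that for reachable $e$ the nilradical $\mathfrak g^e_{\rm nil}$ lies in $[\mathfrak g^e,\mathfrak g^e]$ and is generated by $\mathfrak g^e(1)$. This was verified case by case by Yakimova [Y] and de Graaf [dG]. The space $V$ has been computed from partitions in classical types [PT] and by computer in exceptional types [dG].

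The following is known about $\mathcal E$.

* Premet [Pr1] and Premet–Topley [PT] showed that $\mathcal E^\Gamma$ is an affine space in classical types, and for all but seven induced exceptional orbits.
* In classical types, Matvieievskyi [M] identified $\mathcal E^\Gamma$ with the space of quantizations of $\mathbb C[\mathbb O]$, and Topley [T] described all of $\mathcal E$.
* For a rigid orbit $\mathcal E$ is one point, except for six orbits where it is two points [GRU, Pr2, PS].
* Brown and Goodwin [BG] settled two of the seven induced orbits by computer.

Five orbits remained.

### New results

**Theorem 1.** *For the five remaining orbits, $U(\mathfrak g,e)^{\rm ab}$ is reduced and $\mathcal E$ is as follows.*

| $\mathfrak g$ | $\mathbb O$ | $\mathcal E$ | $\mathcal E^\Gamma$ |
|---|---|---|---|
| $E_7$ | $D_6(a_2)$ | $\mathbb A^2\sqcup\mathbb A^1$ | $\mathcal E$ |
| $E_8$ | $E_7(a_2)$ | $\mathbb A^3\sqcup\mathbb A^2$ | $\mathcal E$ |
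| $E_8$ | $D_6(a_2)$, $E_6(a_3)+A_1$ | $\mathbb A^1\sqcup$ 3 points | $\mathbb A^1\sqcup$ point |
| $E_8$ | $E_7(a_5)$ | 4 concurrent lines $\sqcup$ 3 disjoint lines $\sqcup$ 4 points | $\mathbb A^1\sqcup$ point |

Together with the earlier work, this gives the complete classification.

**Theorem 2.** *The quantizations of the algebra $\mathbb C[\mathbb O]$ form a connected component $\mathbb A^s$ of $\mathcal E^\Gamma$. There is no other component, except for the following thirteen orbits. For each of them there is exactly one more, isomorphic to $\mathbb A^{\max(s-1,0)}$.*

* $G_2$: $\tilde A_1$.
* $F_4$: $\tilde A_2+A_1$, $C_3(a_1)$.
* $E_6$: $A_3+A_1$.
* $E_7$: $(A_3+A_1)'$, $D_6(a_2)$.
* $E_8$: $A_3+A_1$, $A_5+A_1$, $D_5(a_1)+A_2$, $D_6(a_2)$, $E_6(a_3)+A_1$, $E_7(a_5)$, $E_7(a_2)$.

The main tool is a uniform formula for $V$. Let $Y=G/(G^e)^\circ$ and $X=\operatorname{Spec}\mathbb C[Y]$, with its finite moment map $\mu:X\to\overline{\mathbb O}$. Call a $G$-orbit of codimension 2 in $X$ a *wall*.

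For a wall $Z$, choose $z\in Z$ and a Slodowy slice $S'=e'+\mathfrak g^{f'}$ at $e'=\mu(z)$, with its Kazhdan grading. Let $\Sigma$ be the connected component of $\mu^{-1}(S')$ through $z$. It is a Kleinian singularity or $\mathbb C^2$. Let $R_z$ be the common stabiliser of $z$ and $f'$, and put
$$T_Z=\bigl(\mathbb C[\Sigma]/\{\mu^*\mathbb C[S'],\mathbb C[\Sigma]\}\bigr)^{R_z}.$$

**Theorem 3.** *For every $d>0$ there is a canonical isomorphism*
$$V(d)\cong\bigoplus_{Z\ \text{a wall}}\bigl((T_Z)_{d-2}\bigr)^*.$$
*In particular $V(1)=0$, and $V(2)$ has a basis $\{\delta_Z\}$ indexed by the walls and permuted by $\Gamma$.*

For example, a regular $e$ in $E_8$ has one wall, and $T_Z$ is the Jacobian ring of $x^2+y^3+z^5$. This recovers the degrees $2,14,22,26,34,38,46,58$.

**Theorem 4.** *The following are equivalent:*

1. *$e$ is reachable;*
2. *$\mathfrak g^e_{\rm nil}\subset[\mathfrak g^e,\mathfrak g^e]$;*
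3. *there are no walls.*

The statement of Theorem 4 was known. What is new is the classification-free proof that Panyushev asked for. We do not reprove generation by $\mathfrak g^e(1)$, and we do not determine the non-fixed part of $\mathcal E$ for the other orbits of $E_7$ and $E_8$ that lie in several sheets.

The proofs involve no new computer calculation. Theorem 1 uses the tables of [dG, dGE] and the geometry of special pieces [FJLS2, JLSY].

## 2. Preliminaries

Identify $\mathfrak g$ with $\mathfrak g^*$ by $\kappa$, and write $\dim X=2n$. For $B\subset\Gamma$, the variety $X/B$ has conical symplectic singularities (see [L3]). In particular it is Gorenstein with rational singularities. It has finitely many $G$-orbits, all of even dimension. The map $\mu$ and the symplectic form $\omega$ have weight 2 under dilations.

On $S'$, the linear functions given by $\mathfrak g^{e'}(j)$ have degree $j+2$. The Poisson bracket has degree $-2$, and its linear part is the bracket of $\mathfrak g^{e'}$.

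By Weinstein's splitting theorem, $\mathfrak g$ is analytically $\Delta\times S'$ near $e'$, where $\Delta$ is a symplectic polydisc. The Hamiltonian flows of the Darboux coordinates on $\Delta$ lift to $X$. Hence near $z$
$$X\cong\Delta\times\Sigma,\qquad \mu=\mathrm{id}\times\mu|_\Sigma.\tag{1}$$

### The Katsylo scheme

Let $\mathcal K\subset S=e+\mathfrak g^f$ be the subscheme defined by all Poisson brackets. Equivalently, it is the subscheme on which $\operatorname{ad}x$ has constant rank $2n$. We use these standard facts (cf. [PT, T]).

* The connected centraliser of the triple acts trivially on $\mathcal K$, so $\Gamma$ acts.
* $T_e\mathcal K=V$. Thus $\mathbb C[\mathcal K]$ is generated by lifts of the spaces $V(d)^*$, placed in degree $d+2$.
* $\operatorname{gr}U(\mathfrak g,e)^{\rm ab}$ is a quotient of $\mathbb C[\mathcal K]$.
* The only nilpotent point of $\mathcal K$ is $e$. Hence the central character map on $\mathcal E$ is finite.

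### Deformations and quantizations

We use the following results from [N, L1, L2, L3]; see also [LMM].

**(D1)** The variety $X/B$ has a universal Poisson deformation and a universal filtered quantization. Both have Hamiltonian $G$-actions, and both have as base an affine space $\mathfrak P_B/W_B$. The reflection group $W_B$ is nontrivial exactly when $X/B$ is singular in codimension 2. Each codimension 2 leaf of type $A_1$ contributes an independent coordinate on $\mathfrak P_B$, namely the parameter of the induced quantization of its slice.

**(D2)** Suppose $\mathbb O$ is birationally induced from a birationally rigid orbit $\mathbb O_{\mathfrak l}$ of a Levi subalgebra $\mathfrak l$. Then $\mathfrak P_\Gamma=\mathfrak z(\mathfrak l)$. If $\mathfrak g^\zeta=\mathfrak l$, the open orbit in the fibre over $\zeta$ is $G(\zeta+\mathbb O_{\mathfrak l})$.

**(D3)** Let $\mathcal D$ be a graded Hamiltonian quantization of $X/B$, or of a $G$-stable open subset, and let $p$ lie over $e'$. Completing at $p$ and splitting off the Weyl algebra of $T_{e'}(Ge')$ gives a filtered *slice algebra* $\mathcal D_{\dagger,p}$. It quantizes the slice at $p$ and receives a map from $U(\mathfrak g,e')$. The construction is functorial. Applied at the base point, it gives a $\Gamma$-equivariant bijection $\mathcal D_\chi\leftrightarrow\chi$ between the quantizations of $Y$ and the points of $\mathcal E$.

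**Lemma 2.1.** *There are closed embeddings of $\mathfrak P_B/W_B$ into $\mathcal K^B$ and into $\mathcal E^B$, the first being the associated graded of the second.*

We denote the images by $\mathcal K(B)$ and $\mathcal E(B)$.

*Proof.* In the universal deformation, $\mu^{-1}(S)$ is étale over the base at the points over $e$. The Kazhdan action contracts it to these points, so it is a disjoint union of $[\Gamma:B]$ sections. The section through the base point gives a graded morphism $\mathfrak P_B/W_B\to\mathcal K^B$.

Suppose this morphism kills a tangent vector at the origin. The corresponding first-order deformation of $Y/B$ is homogeneous and has a section on which $\mu$ is constantly $e$. The stabiliser of this section is a smooth subgroup of full dimension in the constant group scheme $G^e$, so it is constant. The deformation of $Y/B$ is therefore trivial, together with its moment map and hence its Poisson structure.

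Taking global functions, the deformation of the normal variety $X/B$ is trivial. So the tangent vector is zero, and the morphism is a closed embedding by graded Nakayama.

The slice algebra of the universal quantization is $\mathbb C[\mathfrak P_B/W_B]$. The map to it from $U(\mathfrak g,e)$ is surjective, since its associated graded is. ∎

## 3. Residues and reachability

### Proof of Theorem 3

Put $H=(G^e)^\circ$. Since $G$ is reductive,
$$\bigoplus_{d>0}V(d)=\operatorname{Hom}(H,\mathbb G_a)=H^1(H,\mathbb C)=H^1(Y,\mathcal O)^G.$$
Dilation by $t$ is right translation by $t^h$, so $V(d)$ is the part of weight $-d$.

Let $X'$ be the union of $Y$ and the walls. Its complement has codimension at least 4 in the affine Cohen–Macaulay variety $X$. Hence $H^1(X',\mathcal O)=H^2(X',\mathcal O)=0$, and the local cohomology sequence gives
$$H^1(Y,\mathcal O)\cong\bigoplus_ZH^0\bigl(Z,\mathcal H^2_Z(\mathcal O)\bigr).\tag{2}$$

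We compute the invariants on the right. In the chart (1), a section of $\mathcal H^2_Z(\mathcal O)$ is a finite sum $\sum\phi_i\otimes\eta_i$, with $\phi_i$ functions on $\Delta$ and $\eta_i\in H^2_z(\mathcal O_\Sigma)$. By the Leibniz rule, it is killed by $\mathfrak g$ if and only if it Poisson-commutes with every $\mu^*F$. This means that it has the form $1\otimes\eta$ with $\{\mu^*\mathbb C[S'],\eta\}=0$.

By local duality, the pairing $(\eta,\phi)\mapsto\operatorname{Res}(\eta\phi\,\omega_\Sigma)$ identifies $H^2_z(\mathcal O_\Sigma)$ with the graded dual of $\mathbb C[\Sigma]$. It is invariant under Hamiltonian vector fields and pairs weight $-d$ with degree $d-2$. So the $\mathfrak g$-invariant germs at $z$ form the graded dual of $\mathbb C[\Sigma]/\{\mu^*\mathbb C[S'],\mathbb C[\Sigma]\}$.

Such a germ extends to a $G$-invariant section on $Z=G/G_z$ exactly when $G_z$ fixes it. The group $G_z^\circ$ acts trivially on these germs, and $R_z$ meets every component of $G_z$. The extension is algebraic, since its pull-back along the smooth map $G\times\Sigma\to X$ is constant along $G$. This proves the formula.

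The brackets in the definition of $T_Z$ have positive degree, so $(T_Z)_0=\mathbb C$. We let $\delta_Z$ correspond to evaluation at $z$. ∎

### Proof of Theorem 4

Theorem 3 gives (3)⇒(2), and (2)⇒(1) is clear. Suppose there is a wall $Z$. We must find $\alpha\in V$ with $\alpha(e)\ne0$.

*Case 1: $X/\Gamma$ is singular in codimension 2.* By (D2), the function $\kappa(x,x)$ on $\mathcal K(\Gamma)$ pulls back to a nondegenerate quadratic form on $\mathfrak P_\Gamma$. Since $W_\Gamma\ne1$, this form is not a polynomial in the invariant linear forms. So its differential at $e\in\mathcal K(\Gamma)$ is nonzero. That differential is $\alpha\mapsto2\alpha(e)$.

*Case 2: $X/\Gamma$ is smooth in codimension 2.* By purity, $X$ is smooth along $Z$. Choose an equivariant resolution $\hat X\to X$ that is an isomorphism over the smooth locus, and let $\hat Z$ be the closure of $Z$ in $\hat X$. The form $\omega$ extends holomorphically to $\hat X$.

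The current $[\hat Z]\wedge\omega^{n-1}$ is $\bar\partial$-closed of bidegree $(2n,2)$. By Grauert–Riemenschneider vanishing, $H^2(\hat X,\Omega^{2n})=0$. Hence
$$[\hat Z]\wedge\omega^{n-1}=\bar\partial\Theta$$
for some $(2n,1)$-current $\Theta$. By averaging, we may take $\Theta$ invariant under a compact real form $G_c$ of $G$.

Let $\xi_a$ be a $(-\kappa)$-orthonormal basis of $\operatorname{Lie}G_c$, viewed as holomorphic vector fields, and put $\Theta_a=\iota_{\bar\xi_a}\Theta$. The field $\bar\xi_a$ is tangent to $\hat Z$, so $\iota_{\bar\xi_a}\bar\partial\Theta=0$. Thus
$$\bar\partial\Theta_a=L_{\bar\xi_a}\Theta=-L_{\xi_a}\Theta=-\partial\iota_{\xi_a}\Theta.$$
Suppose $\sigma_a$ are local holomorphic functions with $\sum\sigma_a\xi_a=0$ as a vector field. Then
$$\bar\partial\sum\sigma_a\Theta_a=\sum d\sigma_a\wedge\iota_{\xi_a}\Theta=\Bigl(\sum\xi_a\sigma_a\Bigr)\Theta=0.$$
The last step holds because $\sum\xi_a\sigma_a$ is the divergence of $\sum\sigma_a\xi_a$ with respect to $\omega^n$. So $\sum\sigma_a\Theta_a$ is a holomorphic form.

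On $Y$, the map $\sigma\mapsto\sum\sigma_a\Theta_a/\omega^n$ is therefore a holomorphic section of the dual of the bundle of isotropy algebras. It is $G_c$-invariant, hence $G$-invariant, so it is given by some $\alpha\in V$.

Take $\sigma_a=\mu_a:=\kappa(\mu,\xi_a)$. We get $\sum\mu_a\Theta_a=-\alpha(e)\,\omega^n$ on $Y$. Both sides are holomorphic on $\hat X$, so this holds on all of $\hat X$.

Let $F=\rho(\sum|\mu_a|^2)$, where $\rho\ge0$ is smooth and compactly supported with $\rho(0)>0$. Then $F$ has compact support on $\hat X$. Using $n\,d\bar\mu_a\wedge\bar\omega^{n-1}=\pm\iota_{\bar\xi_a}\bar\omega^n$, we obtain
$$\int_{\hat Z}F\,\omega^{n-1}\wedge\bar\omega^{n-1}=\pm\langle\Theta,\bar\partial F\wedge\bar\omega^{n-1}\rangle=\pm\frac{\alpha(e)}n\int_{\hat X}\rho'\Bigl(\sum|\mu_a|^2\Bigr)\,\omega^n\wedge\bar\omega^n.$$
The left side is nonzero because $\omega$ is symplectic on $Z$. Hence $\alpha(e)\ne0$. ∎

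## 4. The equations attached to a wall

Write $\mathsf R_k$ for the simple $\mathfrak{sl}_2$-module of dimension $k+1$. Call $Z$ an *$\mathfrak{sl}_2$-wall* if $\Sigma\cong\mathbb C^2$ and some ideal $\mathfrak s=\langle e_0,h_0,f_0\rangle\cong\mathfrak{sl}_2$ of $\mathfrak g^{e'}(0)$ acts on it by the standard representation. For such a wall, decompose
$$\mathfrak g^{f'}=\mathfrak s\oplus\bigoplus_vE_v,\qquad E_v\cong\mathsf R_{k_v},\quad E_v\subset\mathfrak g(-j_v)\cap\mathfrak s^\perp,$$
using the grading by $h'$.

The $E_v$-component of $\mu|_\Sigma$ is an equivariant map of degree $j_v+2$. It therefore vanishes unless $k_v=j_v+2$. In particular $\mu|_\Sigma$ has no linear terms. We call $Z$ *cubic* if some component with $k_v=3$ is nonzero. This gives the singularity denoted $m$ in [FJLS1].

Move the base point of $Y$ to a point $y_0\in\Sigma$ whose $\mathfrak s$-moment is $e_0$, so that $e=\mu(y_0)$. The affine space
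$$\mathcal T=e'+e_0+\mathbb Cf_0+\bigoplus_vE_v$$
passes through $e$, and its direction is complementary to $[\mathfrak g,e]$.

The action $t^2\operatorname{Ad}(t^{-h'-h_0})$ fixes $e$ and preserves $\mathcal T$. Choose the triple of $e$ homogeneous for $h'+h_0$. Then this action induces the Kazhdan action on $\mathcal K$.

The scheme $\{(g,x)\in G\times\mathcal K:gx\in\mathcal T\}$ is smooth over $\mathcal K$ at the fixed point $(1,e)$, so it has an equivariant formal section. This section is regular, because $\mathbb C[\mathcal K]$ is positively graded. It conjugates the tautological point of $\mathcal K$ to
$$x=e'+y+\sum_vw_v,\qquad y=e_0+c_Zf_0,\quad w_v\in E_v\otimes\mathbb C[\mathcal K].\tag{3}$$
The function $c_Z$ has degree 4. When $k_v=1$, let $a_v$ be the highest weight coordinate of $w_v$. It has degree $j_v+1$.

**Lemma 4.1.** *Let $Z$ be an $\mathfrak{sl}_2$-wall.*

1. *We have $[y,x]=0$ and $c_Za_v=0$. If $Z$ is cubic, then $c_Z^2=0$.*
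2. *$dc_Z(\delta_{Z'})\ne0$ if and only if $Z'=Z$.*
3. *If $X\to X/B$ is étale along $Z$, then $c_Z$ vanishes on $\mathcal K(B)$.*

*Proof.* (1) Work over the local ring $A$ of $\mathcal K$ at $e$, which contains $\mathbb C[\mathcal K]$. By constant rank and transversality, $L=[\mathfrak g_A,x]\cap\mathfrak g^{f'}_A$ is free of rank 2. Consider
$$\mathfrak s_A\xrightarrow{\ [\,\cdot\,,x]\ }L\xrightarrow{\ \rm pr\ }\mathfrak s_A.$$
The composite is $[\,\cdot\,,y]$, whose image is a direct summand of rank 2. By Nakayama's lemma the first map is onto, and the second is then injective. Hence $[y,x]=0$, that is, $yw_v=0$ for all $v$.

On $\mathsf R_1$ we have $y^2=c_Z$, so $c_Za_v=0$. On $\mathsf R_3$ we have $(y^2-c_Z)(y^2-9c_Z)=0$, so $c_Z^2w_v=0$. If $Z$ is cubic, one such $w_v$ has a unit coordinate.

(2) For $\alpha\in V$ we have $\alpha=\kappa(dx(\alpha),\cdot)|_{\mathfrak g^e}$. Since $e_0\in\mathfrak g^e$, this gives $\alpha(e_0)=\kappa(e_0,f_0)\,dc_Z(\alpha)$.

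For $\alpha\in V(2)$, the $Z$-component of $\alpha$ in (2) is its restriction to $\Sigma\setminus z=SL_2/\exp(\mathbb Ce_0)$. This restriction is the class of the character $\alpha|_{\mathbb Ce_0}$, so it is nonzero exactly when $\alpha(e_0)\neq0$.

(3) In the universal deformation of $X/B$, the surface $\Sigma$ deforms to $\mathbb C^2\times\mathcal K(B)$, equivariantly for $SL_2$. The point $x|_{\mathcal K(B)}$ lifts to this family. Every equivariant map $\mathbb C^2\to\mathfrak s$ has nilpotent values, so $y$ is nilpotent. ∎

The next lemma shows that walls which meet non-orthogonally force some $a_v$ to have a linear term.

**Lemma 4.2.** *Let $Z$ be an $\mathfrak{sl}_2$-wall and $\alpha=\sum\beta_{Z'}\delta_{Z'}$, with $\beta_Z=0$. Suppose $o\in\overline Z$ lies on the closure of exactly one wall $Z'$ with $\beta_{Z'}\ne0$. Assume that:*

* *$X$, $\overline Z$ and $\overline{Z'}$ are smooth at $o$;*
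* *$\overline Z$ and $\overline{Z'}$ are transversal at $o$;*
* *$(T_o\overline Z)^\perp\not\subset T_o\overline{Z'}$.*

*Then $da_v(\alpha)\ne0$ for some $v$.*

*Proof.* Suppose that all $da_v(\alpha)$ vanish. Let $U$ be the complement in $X$ of the closures of the walls occurring in $\alpha$. By the depth argument that gave (2), $\alpha$ extends to a $G$-equivariant $\mathbb G_a$-torsor on $U$.

A local holomorphic fibre coordinate $t$ on this torsor defines a derivation $D_t:\mu^{-1}\mathcal O_{\mathfrak g}\to\mathcal O_U$, given on linear functions by $D_t\xi=\xi\cdot t$. The map $\mu^*+\epsilon D_t$ is Poisson modulo $\epsilon^2$, and
$$D_{t+\phi}F=D_tF+\{\mu^*F,\phi\}.\tag{4}$$
Put $\mathcal N=(TZ)^\perp$. Call $t$ *good* if $d(D_tF)$ vanishes on $\mathcal N$ for all $F$.

*Good coordinates exist near $z$.* Work in the chart (1). After conjugating by $SL_2$, we may assume that it contains $y_0$. By the Poincaré lemma, we can adjust $t$ so that $D_t$ kills the coordinates on $\Delta$. Then $D_t$ maps $\mathbb C[S']$ into $\mathcal O_\Sigma$. Averaging over $SU(2)$, we can also arrange $D_t\mathfrak s=0$.

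Now $D_t$ is given by an $\mathfrak s$-equivariant map $\Sigma\to\bigoplus E_v$. Its value at $y_0$ is tangent to $\mathcal T$ and restricts to $\pm\alpha$ on $\mathfrak g^e$. So this value is $\pm dx(\alpha)$. By our assumption, the components with $k_v=1$ vanish. Thus neither this map nor $\mu|_\Sigma$ has linear terms, and $t$ is good.

*Good coordinates agree along $\mathcal N$.* If $t$ and $t+\phi$ are good, then (4) with $F\in\mathfrak s$ gives $d\phi|_{\mathcal N_z}=0$.

By homogeneity, both statements hold at every point of $Z$. So for any fibre coordinate $t$, the expression $\gamma_t=d(t-t_{\rm good})|_{\mathcal N}$ is a well-defined holomorphic section of $\mathcal N^*$.

Near $o$, write $\overline{Z'}=\{u_1=u_2=0\}$. Along $Z'$, the class $\delta_{Z'}$ generates the part of $\mathcal H^2_{Z'}(\mathcal O)$ killed by $u_1$ and $u_2$. By Hartogs' theorem the same holds at $o$. After rescaling $u_1$ by a unit, there are therefore fibre coordinates $t_i$ on $\{u_i\ne0\}$ with $t_1-t_2=1/(u_1u_2)$.

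Again by Hartogs, $\gamma_{t_i}$ extends to $\overline Z\cap\{u_i\ne0\}$. Choose a section $\nu$ of $\mathcal N$ near $o$ with, say, $\nu(u_1)(o)\ne0$. Then
$$\gamma_{t_1}(\nu)-\gamma_{t_2}(\nu)=-\frac{\nu(u_1)}{u_1^2u_2}-\frac{\nu(u_2)}{u_1u_2^2}.$$
By transversality, $u_1$ and $u_2$ are part of a coordinate system on $\overline Z$. The Laurent coefficient of $u_1^{-2}u_2^{-1}$ is zero on the left and nonzero on the right. This is a contradiction. ∎

## 5. The five orbits: upper bounds

Each of the five orbits lies in the special piece $\mathcal P$ of an orbit $\mathbb O^{\rm sp}$ with component group $\mathfrak S_N$, where $N=3$ or $5$. Define $X^{\rm sp}$ from $\mathbb O^{\rm sp}$ as $X$ is defined from $\mathbb O$. Let $\mathfrak h_N$ be the reflection representation of $\mathfrak S_N$.

By [FJLS2, JLSY], the preimage $\tilde{\mathcal P}\subset X^{\rm sp}$ of $\mathcal P$ is smooth, and $\mathcal P=\tilde{\mathcal P}/\mathfrak S_N$. A point of the minimal orbit of $\mathcal P$ has a single preimage, at which the slice is $\mathfrak h_N\otimes\mathbb C^2$.

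The orbits in $\mathcal P$ therefore correspond to partitions $\lambda$ of $N$. We regard the parts $m_0,\dots,m_r$ as masses of particles $0,\dots,r$. The last column below is from [dG].

| $\mathfrak g$ | $\mathbb O$ | $\mathbb O^{\rm sp}$ | $(m_0;m_1,\dots,m_r)$ | degrees of $V$ |
|---|---|---|---|---|
| $E_7$ | $D_6(a_2)$ | $E_7(a_5)$ | $(2;1)$ | $2,2,2$ |
| $E_8$ | $E_7(a_2)$ | $E_8(b_5)$ | $(2;1)$ | $2,2,6,10$ |
| $E_8$ | $D_6(a_2)$, $E_6(a_3)+A_1$ | $E_8(a_7)$ | $(1;2,2)$, $(3;1,1)$ | $2,2,2$ |
| $E_8$ | $E_7(a_5)$ | $E_8(a_7)$ | $(2;1,1,1)$ | $2,2,2,2,2,2$ |

In each case $\Gamma\cong\mathfrak S_r$, and $\{m_0,m_1\}=\{1,m\}$ with $m=2$ or $3$.

The fixed locus in $\tilde{\mathcal P}$ of the Young subgroup $\mathfrak S_\lambda$ is smooth and connected. Its open orbit covers $\mathbb O$ with Galois group $N(\mathfrak S_\lambda)/\mathfrak S_\lambda=\mathfrak S_r$, so that orbit is $Y$. Thus the fixed locus is an open subset of $X$, with local model
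$$\Delta\times\Bigl\{(x_0,\dots,x_r)\in(\mathbb C^2)^{r+1}:\ \sum m_ix_i=0\Bigr\}.$$
The symplectic form on the second factor is $\sum m_i\omega_i$. The conditions $x_i=x_j$ define distinct walls $Z_{ij}$.

*Each $Z_{ij}$ is an $\mathfrak{sl}_2$-wall.* The variety $S'\cap\mathcal P$ has a factor $(\mathfrak h_l\otimes\mathbb C^2)/\mathfrak S_l$, where $l=m_i+m_j$. The quadratic invariants of this factor restrict onto all quadratic forms on the smooth surface $\Sigma$. Hence $\mathfrak g^{e'}\to\mathfrak{sp}(T_z\Sigma)$ is onto.

*Each $Z_{0i}$ is cubic.* The cubic power sums restrict on $\Sigma$ to $m_0x_0^3+m_ix_i^3$, with $m_0x_0+m_ix_i=0$. This is nonzero because $m_0\ne m_i$.

The transposition $(ij)\in\Gamma$ fixes $Z_{ij}$ pointwise for $i,j\ge1$, while points of $Z_{0i}$ have trivial stabiliser in $\Gamma$. For $i,j\ge1$ put
$$c_i=c_{Z_{0i}},\qquad b_{ij}=c_{Z_{ij}},\qquad \mathfrak n=(c_1,\dots,c_r)\subset\mathbb C[\mathcal K].$$
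We scale these functions so that their differentials are dual to the $\delta_Z$. By Lemma 4.1, $c_i^2=0$.

**Proposition 5.1.** *Let $r=2$ or $3$.*

1. *The $c_i$ and $b_{ij}$ generate $\mathbb C[\mathcal K]$, and $c_ib_{ij}\in\mathfrak n^2$.*
2. *For $r=2$, $\operatorname{Spec}\mathbb C[\mathcal K]/\mathfrak n$ is the line $\mathcal K(\Gamma)$.*
3. *For $r=3$, it is the reduced union of four lines in $b$-space: the diagonal $\mathcal K(\Gamma)$ and the three axes $\mathcal K(\langle(ij)\rangle)$.*

*Proof.* Generation follows from Lemma 4.1(2) and the table.

Apply Lemma 4.2 to $Z=Z_{0i}$, to any $\alpha$ in the span of the $\delta_{Z_{jk}}$ with $j,k\ge1$, and to a general point $o$ with $x_0=x_i=x_j$. It shows that if all $da_v(\alpha)$ vanish, then $b_{ij}(\alpha)=0$. So each $b_{ij}$ is congruent modulo $\mathfrak n$ to a linear combination of the $a_v$. Since $c_ia_v=0$, this proves (1).

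For $B=\Gamma$ and for $B=\langle(ij)\rangle$, the variety $X/B$ is singular in codimension 2. So $\mathcal K(B)$ is a cone of positive dimension in $b$-space. For $B=\Gamma$ it is the diagonal, by invariance. This proves (2).

Let $r=3$. By Lemma 4.1(3), $\mathcal K(\langle(ij)\rangle)$ is the $b_{ij}$-axis. Lemma 4.2 with $Z=Z_{23}$ and $\alpha=\delta_{Z_{12}}$ gives a linear form $a\notin\mathfrak n$ with $b_{23}a=0$. It must vanish on the diagonal and on the $b_{23}$-axis. Hence $b_{23}(b_{12}-b_{13})\in\mathfrak n$. This quadric and its conjugates generate the ideal of the four lines. ∎

**Proposition 5.2.** *Let $r=1$, and put $s=2$ in $E_7$ and $s=3$ in $E_8$. Then $\mathfrak n=(c_1)$ is the ideal of $\mathcal K(\Gamma)\cong\mathbb A^s$. Moreover, there is an $a$ with $c_1a=0$ such that $\mathbb C[\mathcal K]/(c_1,a)$ is a polynomial ring in $s-1$ variables.*

*Proof.* The orbit is induced from the rigid orbit $(3,2^2,1^3)$ of a Levi subalgebra $\mathfrak l$ of type $D_5$ [dGE]. The induction is birational because $\Gamma=1$. Thus $\mathcal K(\Gamma)$ has dimension $s=\dim V-1$. The function $c_1$ vanishes on it and has nonzero differential, which gives the first claim. The generators of $\mathbb C[\mathcal K(\Gamma)]$ have degrees $4,4$ in $E_7$ and $4,8,12$ in $E_8$.

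*Step 1: the functions $a_v$.* We use the Tits decomposition
$$\mathfrak g=\mathfrak g_2\oplus\mathfrak f\oplus(\mathbb C^7\otimes J).$$
Here $\mathfrak f$ has type $C_3$ or $F_4$, and $J$ is the traceless part of the corresponding cubic Jordan algebra. The element $e'$ has type $A_5+A_1$ or $E_6+A_1$. It is the sum of a long root vector of $\mathfrak g_2$ and a regular nilpotent $e_1\in\mathfrak f$. The algebra $\mathfrak s$ is the commuting short root $\mathfrak{sl}_2$.

Let $L=\langle l_+,l_-\rangle$ and $M$ be the standard modules of the long root $\mathfrak{sl}_2$ and of $\mathfrak s$. Under these two algebras and the triple of $e_1$,
$$\mathbb C^7=(L\otimes M)\oplus S^2M,\qquad J=\mathsf R_d\oplus\mathsf R_{2d},$$
with $d=4$ in $E_7$ and $d=8$ in $E_8$.

The $M$-isotypic part of $\mathfrak g$ is $L\otimes M\otimes J$. So there are four functions $a_v$, of degrees $d$, $d+2$, $2d$ and $2d+2$. All degrees in $\mathbb C[\mathcal K]$ are divisible by 4, so the second and fourth vanish. Let $a$ be the first.

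*Step 2: the copy of $M$ in $\mathfrak g^{e'}(2d-1)$ lies in $[\mathfrak g^{e'}(d),\mathfrak g^{e'}(d-1)]$.* Let $\xi$ be a highest vector of $\mathsf R_d\subset J$. For $u\in S^2M$ and $w\in M$, consider
$$u\otimes\xi\in\mathfrak g^{e'}(d),\qquad l_+\otimes w\otimes f_1\xi-d\,l_-\otimes w\otimes\xi\in\mathfrak g^{e'}(d-1).$$
The $\mathbb C^7\otimes J$-component of the bracket is the cross product tensored with the traceless Jordan product. So the $l_-$-component of their bracket is a nonzero multiple of $uw\otimes\xi^2$.

It remains to see that $\xi^2\ne0$. Otherwise $[\xi]$ would be a point of the closed orbit in $\mathbb P(J)$ fixed by the regular unipotent element $\exp e_1$. The only such point is the highest weight line, whose weight is $2d$.

*Step 3: zeros of $a$.* Let $x$ be a closed point of $\mathcal K$, written as in (3), with $a(x)=0$. Since $c_1(x)=0$, we have $[e_0,x]=0$. So the $SL_2$-orbit map of $x$ extends to an equivariant polynomial map $\psi:\mathbb C^2\to S'$.

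The map $\psi$ is Poisson. Indeed, it sends $\mathbb C^2\setminus0$ onto an open part of a two-dimensional leaf, compatibly with the $\mathfrak s$-moment maps.

The coordinates from $\mathfrak g^{e'}(j)$ with $j<2d-1$ pull back to polynomials without linear terms. Such polynomials form a Poisson subalgebra. By Steps 1 and 2, all coordinates then pull back into it. So all Poisson brackets vanish at $\psi(0)$, and $\overline{Gx}$ contains an orbit of codimension 2.

The boundary of $(3,2^2,1^3)$ has codimension 4. By (D2), $a$ therefore has no zeros on $\mathfrak z(\mathfrak l)$ outside the root hyperplanes. So it pulls back to a nonzero product of linear forms.

For $d=4$, this makes $a$ a generator of $\mathbb C[\mathcal K(\Gamma)]$. For $d=8$, the only other possibility is a multiple of $\kappa^2$. That is excluded, since $\kappa$ is an irreducible quadric on the three-dimensional space $\mathfrak z(\mathfrak l)$. ∎

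## 6. The additional quantizations

For $\chi\in\mathcal E$, define
$$J(\chi)=\{i:\ \mathcal D_\chi\text{ does not extend to a quantization of }Y\cup Z_{0i}\}\subset\{1,\dots,r\}.$$
This invariant is $\Gamma$-equivariant. Quantizations pull back along étale maps, so $J(\chi)=\emptyset$ for every $\chi\in\mathcal E(B)$.

We now realise all other subsets. The construction is modelled on M. Feigin's construction of deformed Calogero–Moser operators from Cherednik algebras [F].

Let $H_l(\theta)$ be the spherical rational Cherednik algebra of $\mathfrak S_l$. We normalise $\theta$ so that the Euler element $\mathbf h$ has lowest eigenvalue
$$\frac{l-1}2-\theta\cdot\operatorname{cont}(\tau)\tag{5}$$
on the simple module $L(\tau)$ of the full Cherednik algebra. Here $\operatorname{cont}(\tau)$ is the sum of the contents of the partition $\tau$. We use two known facts.

* $H_m(1/m)$ has a unique one-dimensional representation [BEG].
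* Every filtered quantization of a product of varieties $(\mathfrak h_l\otimes\mathbb C^2)/\mathfrak S_l$ is a tensor product of algebras $H_l(\theta)$. The parameters are read off at the codimension 2 leaves [L3].

Divide the particles into clusters, and let $B'\supset\mathfrak S_\lambda$ be the corresponding Young subgroup of $\mathfrak S_N$. Each cluster of total mass at least 2 gives one leaf of type $A_1$ in $X^{\rm sp}/B'$.

Let $\Lambda$ be the affine space of quantization parameters of $X^{\rm sp}/B'$ for which $\theta=1/m$ on every cluster containing a particle of mass $m$. Let $\mathcal A$ be the quantization given by a point of $\Lambda$, and let $p$ be the image of the base point of $Y$. Then $\mathcal A_{\dagger,p}$ is a tensor power of $H_m(1/m)$. Its unique character gives
$$\chi:U(\mathfrak g,e)\to\mathcal A_{\dagger,p}\to\mathbb C.$$

**Proposition 6.1.** *This defines a finite morphism $\Lambda\to\mathcal E$. On its image, $J(\chi)$ is the set of $i\geq1$ in the same cluster as particle $0$.*

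*Proof.* Form the slice algebra of the whole family over $\Lambda$. By graded Nakayama its abelianisation is finite over $\mathbb C[\Lambda]$, and it has one point in each fibre. Its reduced spectrum is therefore $\Lambda$, and we get a morphism $\Lambda\to\mathcal E$. The composite with the central character map is finite, by §2 applied to $\mathbb O^{\rm sp}$. So the morphism is finite.

By [L2, Theorem 4.1.1], a subbimodule of finite codimension in the restriction of a Harish-Chandra bimodule to the slice comes from a subbimodule, provided it is stable under the reductive centraliser. Apply this to the intersection of the kernels of our character and its conjugates. The largest such subbimodule is an ideal $\mathcal I\subset\mathcal A$, with $(\mathcal A/\mathcal I)_{\dagger,p}=\mathbb C$.

Let $\mathcal L$ be the symplectic leaf through $p$. The Poisson ideal $\operatorname{gr}\mathcal I$ defines the reduced leaf near $p$, and hence near every point of $\mathcal L$. So $\mathcal A/\mathcal I$ microlocalises to a quantization of $\mathcal L$. Its pull-back along the étale map $Y\to\mathcal L$ is $\mathcal D_\chi$.

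Suppose $0$ and $i$ lie in different clusters. Then a point of $Z_{0i}$ still has stabiliser $\mathfrak S_\lambda$ in $B'$. So $Y\cup Z_{0i}\to\mathcal L$ is étale, and $\mathcal D_\chi$ extends.

Now suppose they lie in the same cluster, and that $\mathcal D_\chi$ extends to $\mathcal D'$. By Hartogs' theorem, $\mathcal D'$ and $\mathcal D_\chi$ have the same global sections, so the Rees algebra of $\mathcal A$ maps to them. Taking slice algebras at $z\in Z_{0i}$ gives a filtered homomorphism
$$H_{m+1}(1/m)\longrightarrow\mathcal D'_{\dagger,z}=\mathbb C\langle q,\partial_q\rangle.$$
Its associated graded is restriction to $\Sigma$.

The $\mathfrak{sl}_2$ of quadratic elements maps onto a Levi subalgebra of the Lie algebra of elements of degree at most 2. After an affine symplectic change of generators, $\mathbf h$ maps to $q\partial_q+\frac12$. The submodule of $\mathbb C[q]$ generated by $1$ then has a simple quotient with lowest $\mathbf h$-eigenvalue $\frac12$. This quotient is the spherical part of some $L(\tau)$.

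For trivial $\tau$, formula (5) gives lowest eigenvalue $-\frac12$, and it is attained on the spherical part. For any other $\tau$, the content sum is smaller by at least $m+1$. All eigenvalues are then at least $-\frac12+\frac{m+1}m>\frac12$. Both cases give a contradiction. ∎

## 7. Proofs of the classification theorems

### Proof of Theorem 1

Write $A=U(\mathfrak g,e)^{\rm ab}$. For $r\le2$, let $I\subset A$ be the ideal of $\mathcal E(\Gamma)$. By Lemma 2.1 and §5, $\operatorname{gr}I$ is the image of $\mathfrak n$.

**Case $r=1$.** The orbit $\mathbb O^{\rm sp}$ is even, and its weighted Dynkin diagram has $s$ labels equal to 2. By (D2), its parameter space has dimension $s$. Proposition 6.1, with a single cluster, gives a closed subvariety $C\subset\mathcal E$ of dimension $s-1$ that is disjoint from $\mathcal E(\Gamma)$.

By Proposition 5.2, $I=\mathbb C[u_1,\dots,u_{s-1}]\,\tilde c$, where $\tilde c\in I$ lifts $c_1$ and the $u_i$ are suitable elements of $A$. So the algebra $A/\operatorname{Ann}\tilde c$ is generated by $s-1$ elements. Its spectrum contains $C$, because $\tilde c$ has no zeros on $C$. Hence it is a polynomial ring with spectrum $C$.

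The ideals $I$ and $\operatorname{Ann}\tilde c$ are comaximal and have zero product. Therefore $\mathcal E=\mathbb A^s\sqcup\mathbb A^{s-1}$ as a scheme.

**Case $r=2$.** By Proposition 5.1, $\mathfrak n$ is spanned by $c_1$, $c_2$ and $c_1c_2$. So $\dim I\le3$. Proposition 6.1 gives points with $J=\{1\}$, $\{2\}$ and $\{1,2\}$. They are distinct and lie off the line $\mathcal E(\Gamma)$. Hence $\mathcal E$ is this line together with three reduced points. Of these points, only the last is $\Gamma$-fixed.

**Case $r=3$.** The six generators of degree 4 embed $\mathcal E$ in $\mathbb A^6$. By Proposition 5.1, $\mathfrak n$ is spanned by
$$c_ib_{jk}^{\,l}\quad(\{i,j,k\}=\{1,2,3\},\ l\ge0),\qquad c_ic_j\quad(i<j),\qquad c_1c_2c_3.$$
The four lines in $b$-space have affine Hilbert polynomial $4t$. So for large $t$, the polynomials of degree at most $t$ span a subspace of $A$ of dimension at most
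$$4t+3t+4=7t+4.\tag{6}$$

We now exhibit a reduced subscheme attaining this bound. The lines $\mathcal E(\Gamma)$ and $\mathcal E(\langle(ij)\rangle)$ all contain the point given by the canonical, $\Gamma$-equivariant quantization of $X$. By Lemma 2.1, their union has Hilbert polynomial at least $4t$.

The clusters $\{0,i\}$ and $\{j,k\}$ leave a free parameter. They give a closed curve $C_i$ on which $J=\{i\}$. Each of the four subsets with $|J|\ge2$ gives a further point. These pieces are mutually disjoint because their invariants $J$ differ. By (6), each $C_i$ is a line.

The spanning set above shows that $\operatorname{Proj}\mathbb C[\mathcal K]$ has length at most 2 at each point. So at most two of the seven lines pass through any point at infinity. Adding the lines $C_i$ one at a time therefore raises the Hilbert polynomial by at least $t$ each time. The four points raise it by 4.

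This reduced subscheme attains the bound (6), so it equals $\mathcal E$. A $\Gamma$-fixed point has $J=\emptyset$ or $J=\{1,2,3\}$. Hence $\mathcal E^\Gamma$ is the line $\mathcal E(\Gamma)$ together with one point. ∎

As an independent check, the case $r=2$ applies unchanged to $C_3(a_1)$ in $F_4$, with $N=4$ and masses $(2;1,1)$. It gives a line and three points, exactly one of the points being $\Gamma$-fixed. This agrees with the computer calculation in [BG].

### Proof of Theorem 2

By Lemma 2.1, the quantizations of $\mathbb C[\mathbb O]$ form a closed affine space $\mathcal E(\Gamma)\subset\mathcal E^\Gamma$.

We first show that $\dim\mathcal E^\Gamma=\dim\mathcal E(\Gamma)$. Let $x\in\mathcal K^\Gamma$. By Katsylo's theorem [K], $Gx\cap S=\Gamma x=\{x\}$. By [L3, §4], $Gx$ is the open orbit in a Poisson deformation of some $X/B$, so it meets $S$ in $[\Gamma:B]$ points. Thus $B=\Gamma$ and $x\in\mathcal K(\Gamma)$. It follows that
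$$\dim\mathcal E^\Gamma\le\dim\mathcal K^\Gamma=\dim\mathcal E(\Gamma).$$

Suppose $\mathbb O$ is not one of the thirteen orbits. Then $\mathcal E^\Gamma$ is irreducible. This is [Pr1] and [PT, Theorems 2 and 4], except for rigid exceptional orbits, where $V=0$ by [dG]. Hence $\mathcal E^\Gamma=\mathcal E(\Gamma)$.

Of the thirteen orbits, the six rigid ones are covered by [GRU, Pr2, PS]. The orbits $C_3(a_1)$ in $F_4$ and $A_3+A_1$ in $E_6$ are covered by [BG]. The other five are covered by Theorem 1. ∎
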